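\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf The Complexity of Maximum Likelihood Estimation\\ on the Positive Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that maximum likelihood estimation on the positive Grassmannian is NP-hard, already for lines.
The likelihood function can have $n^{\Theta(n)}$ local maxima, which for lines is a fixed power of the maximum likelihood degree.
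For random data, in contrast, the Grassmannian of lines has exactly one positive critical point with probability tending to one.
\end{abstract}

\section{Introduction}
The positive Grassmannian $\Gr(d,n)_{>0}$ consists of the $d$-planes in $\RR^n$ whose Pl\"ucker coordinates $x_I$ are all positive.
Division by $x_+=\sum_I x_I$ turns such a plane into a probability distribution on the $d$-subsets of $[n]$.
This statistical model was studied by Friedman \cite{F26}.
For nonnegative data $u=(u_I)$ with sample size $|u|=\sum_I u_I$, its \emph{log-likelihood function} is
\[
  L_u(x)\,=\,\sum_I u_I\log(x_I/x_+).
\]
Note that $L_u\le 0$ and that $L_u$ is linear in $u$.
If all $u_I$ are positive, then the superlevel sets of $L_u$ in $\Gr(d,n)_{>0}$ are compact, so a maximizer exists.

The number of complex critical points of $L_u$ for generic $u$ is the \emph{maximum likelihood degree} (ML degree).
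Small cases were computed in \cite{DFRS,HKS}, and the ML degree of $\Gr(2,n)$ is $(2^{n-1}-n)(n-3)!$ by \cite[Theorem 1.1]{F26}.
This suggests that estimation is hard, but it does not prove it.
The moduli space $\mathcal M_{0,n}$ also has factorial ML degree, and yet it is a linear model, with a single positive critical point \cite{ST}.
What matters for statistics is how many critical points lie in the model, and whether the best one can be found.

The evidence so far pointed to very few.
The first version of \cite{F26} conjectured that $\Gr(2,n)_{>0}$ contains at most one critical point for positive data.
Urim and Leber found counterexamples for $n=7,8$, and \cite[Section 3]{F26} gives data with two local maxima and a saddle for $n=4$.
The experiments there, for $4\le n\le 7$, found a unique positive critical point in over $99\%$ of the trials, and never more than three.
Our first result shows that the worst case is factorial.

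\begin{theorem}\label{thm:modes}
Let $d\ge2$, $m\ge1$ and $n\ge 3m+d$.
There are positive integer data $u$ such that $L_u$ has at least $(m/15)^m$ nondegenerate local maxima on $\Gr(d,n)_{>0}$.
For fixed $d$, the largest number of nondegenerate local maxima is $n^{\Theta(n)}$.
For $d=2$, it is at least $\mathrm{MLdegree}(\Gr(2,n))^{1/3-o(1)}$.
\end{theorem}

Our second result shows that no algorithm avoids this difficulty, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Fix $d\ge2$ and $0<\epsilon\le1$.
Given $n$ and positive integer data $u$, written in unary, it is NP-hard to approximate the maximum of $L_u$ on $\Gr(d,n)_{>0}$ with additive error $|u|^{1-\epsilon}$.
\end{theorem}

In particular, it is NP-hard to find a point whose likelihood is at least half of the maximum.
Our third result explains the experiments: the uniqueness conjecture is true for most data.

\begin{theorem}\label{thm:random}
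Let $u$ be uniformly distributed in the probability simplex.
With probability $1-O(1/n)$, the function $L_u$ has exactly one critical point on $\Gr(2,n)_{>0}$.
\end{theorem}

The table compares our model with $\mathcal M_{0,n}$ \cite{ST} and with the squared Grassmannian \cite{F25}.
Its last two rows count positive critical points for generic positive data.
\[
\begin{array}{cccc}
\toprule
 & \Gr(2,n)_{>0} & \mathcal M_{0,n} & \mathrm{sGr}(2,n)\\
\midrule
\textrm{ML degree} & (2^{n-1}-n)(n-3)! & (n-3)! & (n-1)!/2\\
\textrm{worst data} & n^{\Theta(n)} & 1 & (n-1)!/2\\
\textrm{most data} & 1 & 1 & (n-1)!/2\\
\bottomrule
\end{array}
\]

The closest precedent for Theorem~\ref{thm:hard} is the NP-hardness of maximum likelihood estimation for determinantal point processes, due to Grigorescu, Juba, Wimmer and Xie \cite{GJWX}.
Their reduction starts from $3$-coloring.
In our setting the rank is two and the order of the columns is prescribed, and we use a different mechanism.

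In Section~\ref{sec:modes}, we prove Theorem~\ref{thm:modes} by a construction based on Gaussian quadrature.
In Section~\ref{sec:hard}, we encode graph bisection in the likelihood function and prove Theorem~\ref{thm:hard}.
In Section~\ref{sec:random}, we derive Theorem~\ref{thm:random} from a characterization of ellipses.

\section{The Number of Local Maxima}\label{sec:modes}
We will construct data whose entries have very different sizes, in the spirit of the soft limits of \cite{ABFKST,CUZ}.
We begin with coordinates for $d=2$.
Write $n=p+q+2$.
Every point of $\Gr(2,n)_{>0}$ is the row span of a unique matrix obtained from
\[
\begin{pmatrix}
1 & 1-s_1 & \cdots & 1-s_p & 0 & t_q-1 & \cdots & t_1-1\\
0 & s_1 & \cdots & s_p & 1 & t_q & \cdots & t_1
\end{pmatrix}
\]
by multiplying each column $a\notin\{1,p+2\}$ by a scalar $\ell_a>0$.
We call these columns \emph{free}.
The point $y=(s,t)$ ranges over
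$\Omega=\{0<s_1<\cdots<s_p<1,\ 0<t_1<\cdots<t_q<1\}$.
Let $K_{ab}(y)=K_{ba}(y)$ denote the minors of the displayed matrix.
Apart from $K_{1,p+2}=1$, they are
\begin{equation}\label{eq:minors}
s_i,\quad 1-s_i,\quad t_j,\quad 1-t_j,\quad s_i+t_j-2s_it_j,\qquad s_j-s_i,\quad t_j-t_i\quad (i<j),
\end{equation}
and they take values in $(0,1)$.
Put $u_a=\sum_{b\ne a}u_{ab}$ and $N=|u|$, and let $\Phi=\sum u_{ab}\log K_{ab}$, summed over all pairs.
Then
\begin{equation}\label{eq:L}
L_u=\Phi(y)+\sum_a u_a\log\ell_a-N\log\Big(1+\sum_a\ell_a+\sum_{a<b}\ell_a\ell_bK_{ab}(y)\Big),
\end{equation}
where $a$ and $b$ now run over the free columns.
Every nonnegative combination of the logarithms of \eqref{eq:minors} occurs as $\Phi$.
By raising $u_{1,p+2}$, we can increase $N$ without changing $\Phi$ or the $u_a$ in \eqref{eq:L}.

A \emph{peak} of a continuous function $F$ is a compact set $B$ with $\max_BF>\max_{\partial B}F$.
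Whenever we count peaks, we require them to be pairwise disjoint.
We use three properties.
\begin{enumerate}
\item[(P1)] Every neighborhood of a strict local maximum contains a peak.
\item[(P2)] A peak $B$ of $F$ is a peak of every continuous function that is close enough to $F$ on $B$.
\item[(P3)] Let $B$ be a peak of $F$, let $G$ be continuous, and let $B'$ be a peak of $G(y,\cdot)$ for every $y\in B$.
Then $B\times B'$ is a peak of $WF(y)+G(y,y')$ for all large $W$.
\end{enumerate}
In (P3), the size of $W$ excludes a maximum on $\partial B\times B'$, and the assumption on $G$ excludes one on $B\times\partial B'$.

Consider variables of two kinds, $\sigma_1,\dots,\sigma_p$ and $\tau_1,\dots,\tau_q$.
A \emph{potential} is the sum of an affine-linear function and a nonnegative combination of the functions
\[
\log|\sigma_i-\sigma_j|,\qquad \log|\tau_i-\tau_j|,\qquad -\sigma_i\tau_j,\qquad -\sigma_i^2,\qquad -\tau_j^2 .
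\]
A \emph{box} is a product of bounded open intervals, one \emph{window} for each variable, such that windows of the same kind are disjoint.

\begin{proposition}\label{prop:transfer}
If a potential in $n-2$ variables has $M$ peaks in a box, then there are positive data $u$ such that $L_u$ has $M$ peaks on $\Gr(2,n)_{>0}$.
\end{proposition}

\begin{proof}
Number the variables of each kind in the order of their windows.
For small $\eta>0$, the substitution $s_i=(1+\eta\sigma_i)/2$, $t_j=(1+\eta\tau_j)/2$ maps the box into $\Omega$, and $s_i+t_j-2s_it_j=(1-\eta^2\sigma_i\tau_j)/2$.
Up to additive constants, $\log(s_j-s_i)$ equals $\log(\sigma_j-\sigma_i)$, and the functions
\[
\frac{\log s_i}{\eta},\qquad \frac{\log(1-s_i)}{\eta},\qquad \frac{\log s_i+\log(1-s_i)}{\eta^2},\qquad \frac{\log(s_i+t_j-2s_it_j)}{\eta^2}
\]
converge uniformly to $\sigma_i$, $-\sigma_i$, $-\sigma_i^2$, $-\sigma_i\tau_j$ as $\eta\to0$.
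The same holds for the variables $\tau_j$.
By (P2), some $\Phi$ has $M$ peaks in $\Omega$, and we may take all its coefficients to be positive.

Now set $\ell_a=z_a/N$ in \eqref{eq:L} and let $N\to\infty$.
Up to additive constants, $L_u$ converges locally uniformly to $\Phi(y)+\sum_a(u_a\log z_a-z_a)$.
The second summand has a strict maximum at $z_a=u_a$.
Hence the limit has $M$ peaks, and so does $L_u$ for large $N$.
\end{proof}

\begin{proposition}\label{prop:peaks}
For every $m\ge1$, some potential in $3m$ variables has at least $(m/15)^m$ peaks in a box.
\end{proposition}

The building block is a function of three variables with any prescribed number $r$ of local maxima.
For $\xi>2$, let $g(\xi)\in(0,1)$ be defined by $g+1/g=\xi$.
This function is the Cauchy transform of the semicircle law:
\[
g(\xi)=\int_{-2}^2\frac{d\nu(c)}{\xi-c},\qquad d\nu(c)=\frac{\sqrt{4-c^2}}{2\pi}\,dc .
\]

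\begin{lemma}\label{lem:block}
Let $r\ge1$ and $c_j=2\cos\frac{j\pi}{2r+1}$ for $j\in[2r]$.
There is $X>2$ with the following property.
For any distinct $\xi_1,\dots,\xi_r>X$, there are weights $w_j>0$ such that
\[
\Psi(\xi,\omega,\zeta)=\sum_{j=1}^{2r}w_j\log(\xi-c_j)+\log\zeta-\xi\zeta-\omega\zeta-\frac{\omega^2}{2}
\]
has a strict local maximum at each of the $r$ points $(\xi_l,-g(\xi_l),g(\xi_l))$.
\end{lemma}

\begin{proof}
The $c_j$ are the nodes of Gaussian quadrature for $\nu$.
Hence their Lagrange basis polynomials $E_j$ satisfy $\int E_j\,d\nu>0$; see \cite[Section 3.4]{Sz}.
Put
\[
D(c)=\prod_{l=1}^r(1-c/\xi_l)^2,\qquad w_j=D(c_j)\int\frac{E_j}{D}\,d\nu .
\]
If $X$ is large, then $D$ is uniformly close to $1$ on $[-2,2]$, so all $w_j$ are positive.
The quadrature rule with these weights is exact for every function $P/D$ with $\deg P<2r$.
This includes $(\xi_l-c)^{-1}$ and $(\xi_l-c)^{-2}$.
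Thus $f(\xi)=\sum_jw_j\log(\xi-c_j)$ satisfies $f'=g$ and $f''=g'$ at every $\xi_l$.

The linear map $w\mapsto(f'(\xi_l),f''(\xi_l))_{l\in[r]}$ is injective, because the numerator of $f'$ has degree less than $2r$.
So it is bijective, and we can perturb the weights, keeping them positive, until $f'=g$ and $f''<g'$ at every $\xi_l$.

At the $r$ points in the statement, the gradient $(f'-\zeta,\,-\zeta-\omega,\,1/\zeta-\xi-\omega)$ of $\Psi$ vanishes.
Since $1/g'=1-\zeta^{-2}<0$ there, the Hessian is the negative definite form
\[
(f''-g')\,d\xi^2+\frac1{g'}\,(g'\,d\xi-d\zeta)^2-(d\omega+d\zeta)^2.\qedhere
\]
\end{proof}

Many blocks can share the same nodes, and the variables of earlier blocks can serve as these nodes.
This is the source of factorial growth.

\begin{proof}[Proof of Proposition~\ref{prop:peaks}]
Let $k=\lceil m/2\rceil$.
We prove by induction that the potential can be chosen with $p=2m$ and $q=m$, and with its $2k$ rightmost $\sigma$-windows $I_1,I_1',\dots,I_k,I_k'$ and its $k$ rightmost $\tau$-windows $J_1,\dots,J_k$ prescribed arbitrarily.
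For $m=1$, a negative sum of three squares has a peak in the prescribed box.

Let $m\ge2$, and put $m'=m-k$ and $r=\lceil m'/2\rceil$.
Take $X$ from Lemma~\ref{lem:block}.
Choose $e\in\RR$ and $\lambda>0$ so that $e+\lambda X$ lies to the left of all prescribed windows.
For each $i\in[k]$, take variables $(\sigma_i,\sigma_i',\tau_i)\in I_i\times I_i'\times J_i$ and substitute
\[
\xi=(\sigma_i-e)/\lambda,\qquad \omega=\sigma_i'-e_i,\qquad \zeta=(\tau_i-e)/\lambda_i .
\]
Here $\xi>X$ on $I_i$.
We choose $e_i\in\RR$ and $\lambda_i>0$ so that the curve $(\xi,-g(\xi),g(\xi))$ meets $I_i\times I_i'\times J_i$.
We then apply Lemma~\ref{lem:block} to $r$ points of the curve in this set.
By (P1), the sum of the resulting $k$ functions has $r^k$ peaks in $\prod_i I_i\times I_i'\times J_i$.

Up to constants, the logarithms in this sum are $\log(\sigma_i-e-\lambda c_j)$ and $\log(\tau_i-e)$.
Replace them by $\log(\sigma_i-\hat\sigma_j)$ and $\log(\tau_i-\hat\tau)$, where $\hat\sigma_1,\dots,\hat\sigma_{2r},\hat\tau$ are new variables.
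The result is a potential $G$.
By (P2), the same $r^k$ sets are peaks whenever $\hat\sigma_j$ is fixed in a small interval $\hat I_j$ around $e+\lambda c_j$ and $\hat\tau$ is fixed in a small interval $\hat J$ around $e$.
We take the $\hat I_j$ to be disjoint, and all these intervals to lie to the left of the prescribed windows.

Apply the induction hypothesis to $m'$, prescribing the $2r$ windows $\hat I_j$ and $r$ disjoint subintervals of $\hat J$.
This gives a potential $F$.
Identify $\hat\sigma_j$ with its variable in $\hat I_j$, and $\hat\tau$ with one of its $\tau$-variables in $\hat J$.
By (P3), the potential $WF+G$ has at least $r^k(m'/15)^{m'}$ peaks in the combined box when $W$ is large.
Since $r\ge m/5$, $m'\ge m/3$ and $k\ge m'$, this number is at least $3^{k-m'}(m/15)^m\ge(m/15)^m$.
\end{proof}

To pass to general $d$, let $T=\{n+1,\dots,n+d-2\}$.
Taking the quotient of $\RR^d$ by the columns in $T$ defines a map
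\[
\varpi:\Gr(d,n+d-2)_{>0}\to\Gr(2,n)_{>0},\qquad \varpi(x)_{ij}=x_{\{i,j\}\cup T}.
\]
For data $u$ on $\Gr(2,n)$, let $\tilde u$ have the entries $\tilde u_{\{i,j\}\cup T}=u_{ij}$ and zeros elsewhere.

\begin{lemma}\label{lem:lift}
We have $L_{\tilde u}\le L_u\circ\varpi$.
For each $x\in\Gr(2,n)_{>0}$, there are points $x^R\in\varpi^{-1}(x)$ for $R\ge1$, and a constant $C_x$, with $L_{\tilde u}(x^R)\ge L_u(x)-|u|\,C_x/R$.
For fixed $d$ and rational $x$ and $R$, the bit size of $C_x$ is polynomial in that of $x$, and the bit size of $x^R$ is polynomial in that of $(x,R)$.
\end{lemma}

\begin{proof}
The difference $L_{\tilde u}-L_u\circ\varpi$ equals $|u|\log(\sum_{I\supseteq T}x_I/x_+)\le0$.
Given $x\in\Gr(2,n)_{>0}$, put $\lambda_i=x_{1i}+x_{in}$ and $\gamma_i=x_{1i}/\lambda_i$, where $x_{11}=x_{nn}=0$.
The Pl\"ucker relations give $\lambda_i\lambda_j(\gamma_j-\gamma_i)=x_{1n}x_{ij}$, so $0=\gamma_1<\cdots<\gamma_n=1$.
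Set $\gamma_{n+k}=1+k$.
Let $x^R$ be given by the columns $(1,\gamma_i,\dots,\gamma_i^{d-1})^\top$, scaled by $\lambda_i/\prod_{k\in T}(\gamma_k-\gamma_i)$ for $i\le n$ and by $R$ for $i\in T$.
By the Vandermonde formula, $x^R$ is positive and $\varpi(x^R)=x$.
The minors with $I\supseteq T$ have degree $d-2$ in $R$, and all other minors have smaller degree.
The claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modes}]
We can add a variable $\sigma$ to a potential, without losing peaks, by adding a term $-(\sigma-c)^2$ with $c$ in a new window.
So Propositions~\ref{prop:transfer} and \ref{prop:peaks} give data $u$ such that $L_u$ has at least $(m/15)^m$ peaks on $\Gr(2,n-d+2)_{>0}$.
For each peak $B$, Lemma~\ref{lem:lift} gives $x_B\in\varpi^{-1}(B)$ with $L_{\tilde u}(x_B)>\max_{\partial B}L_u$.
For all small positive vectors $v$, we then have
\[
L_{\tilde u+v}(x_B)>\max_{\partial B}L_u\qquad\textrm{and}\qquad L_{\tilde u+v}\le L_{\tilde u}\le L_u\circ\varpi .
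\]
As $\tilde u+v$ is positive, $L_{\tilde u+v}$ attains a maximum on the closed set $\varpi^{-1}(B)$.
The maximizer lies over the interior of $B$, so it is a local maximum on $\Gr(d,n)_{>0}$.

The differentials $d\log(x_I/x_+)$ span every cotangent space of the model.
By Sard's theorem, all critical points are therefore nondegenerate for data outside a semialgebraic set of measure zero.
Such a set is nowhere dense.
We choose $\tilde u+v$ rational and outside this set, and we clear denominators.

For the upper bound, the critical equations in an affine chart are $d(n-d)$ polynomial equations of degree at most $d\binom nd+d$.
By B\'ezout's theorem, they have $n^{O(n)}$ isolated solutions.
Finally, for $m=\lfloor(n-d)/3\rfloor$ we have $(m/15)^m=n^{n/3}e^{O(n)}$, while $(2^{n-1}-n)(n-3)!=n^ne^{O(n)}$.
\end{proof}

For lines, the largest number of nondegenerate local maxima thus lies between $n^{n/3}$ and $n^n$, up to factors $e^{O(n)}$.
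We have not determined the exact exponent.

\section{Hardness of Maximum Likelihood Estimation}\label{sec:hard}
A \emph{bisection} of a graph $\Gamma$ is a partition of its vertices into two parts of equal size.
Let $b(\Gamma)$ be the least number of edges cut by a bisection.
Computing $b(\Gamma)$ is NP-hard \cite{GJS}.
We represent each vertex by two columns that have two equally good positions.

\begin{example}\label{ex:coins}
Toss two coins with biases $s$ and $t$, and record only the number of heads.
The three outcomes have probabilities
$P(s,t)=(st,\,(1-s)(1-t),\,s+t-2st)$.
This vector determines the unordered pair $\{s,t\}$.
So, for $0<\alpha<\beta<1$, the function
\[
\psi_{\alpha,\beta}(s,t)=\sum_{k=1}^3P_k(\alpha,\beta)\log P_k(s,t)
\]
has exactly two maximizers, $(\alpha,\beta)$ and $(\beta,\alpha)$.
It is a positive combination of the logarithms of \eqref{eq:minors}.
A sum of $m$ such functions, with disjoint intervals $[\alpha,\beta]$ in increasing order, is a function $\Phi$ with $2^m$ peaks.
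As in Section~\ref{sec:modes}, we obtain $2^m$ local maxima on $\Gr(2,2m+2)_{>0}$.
For instance, there can be four on $\Gr(2,6)_{>0}$.
\end{example}

The edges of $\Gamma$ will encourage neighboring vertices to make the same choice.
The normalizing constant $x_+$ will force the two choices to be equally frequent.

\begin{proposition}\label{prop:reduction}
Given a graph $\Gamma$ on $[m]$, with $m$ even, one can construct in polynomial time nonnegative rational data $u$ on $\Gr(2,2m+2)$, a rational number $\kappa>0$, and a rational combination $A$ of $1$ and logarithms of rational numbers, such that
\[
\big|\sup L_u-A+\kappa\, b(\Gamma)\big|\le\kappa/10 .
\]
The same bound holds with $L_u(x)$ in place of $\sup L_u$, for some positive rational point $x$ of bit size $m^{O(1)}$.
The numbers $|u|$ and $1/\kappa$, and a common denominator of $u$, are at most $m^{O(1)}$.
\end{proposition}

\begin{proof}
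We use \eqref{eq:L} with $p=q=m$.
Let $\delta=1/(4m(m+1))$ and $c_i=i/(m+1)$, and write $\psi_i=\psi_{c_i-\delta,\,c_i+\delta}$.
Let $N=m^c$, where the integer $c$ is a large absolute constant.
No implied constant in the error terms below depends on $c$.
Define $u$ by $|u|=N$ and
\[
\Phi=\sum_{i=1}^m\psi_i(s_i,t_i)+\frac{4\delta^2}{N}E,\qquad
E=\sum_{\{i<j\}\in\Gamma}(j-i)^2\log\big((s_j-s_i)(t_j-t_i)\big).
\]
The entries of $u$ have the common denominator $N/\delta^2$.
Every free column has $u_a=1+O(m^3/N)$.
Lemma~\ref{lem:expansion} below gives, uniformly for $y\in\Omega$,
\begin{equation}\label{eq:profile}
\max_\ell L_u=C+\sum_i\psi_i(s_i,t_i)+\frac{V(y)}N+O\Big(\frac{m^{O(1)}}{N^2}\Big),\qquad
V=4\delta^2E-\sum_{a<b}K_{ab}\le0 .
\end{equation}

The sum of the $\psi_i$ is maximal exactly at the points $y^\varepsilon\in\Omega$ with $s_i=c_i+\delta\varepsilon_i$ and $t_i=c_i-\delta\varepsilon_i$, where $\varepsilon\in\{\pm1\}^m$.
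We compare $V(y^\varepsilon)$ with the value at the point $y^0$ with $s_i=t_i=c_i$.
An edge with $\varepsilon_i=\varepsilon_j$ contributes equally to $E(y^\varepsilon)$ and $E(y^0)$.
For an edge that is cut by $\varepsilon$, the contribution drops by
\[
-(j-i)^2\log\Big(1-\frac1{4m^2(j-i)^2}\Big)\in\Big[\frac1{4m^2},\frac1{4m^2-1}\Big].
\]
Next, $\sum_{a<b}K_{ab}$ is a linear function of the sums $s_i+t_i$, minus $2(\sum s_i)(\sum t_i)$.
So it grows by $2\delta^2(\sum\varepsilon_i)^2$.
Since the number $\mathrm{cut}(\varepsilon)$ of cut edges is at most $m^2/4$, we obtain
\begin{equation}\label{eq:ising}
V(y^\varepsilon)=V(y^0)-\frac{\delta^2}{m^2}\Big(\mathrm{cut}(\varepsilon)+2m^2\big(\textstyle\sum_i\varepsilon_i\big)^2+\vartheta_\varepsilon\Big),\qquad 0\le\vartheta_\varepsilon\le\tfrac1{15}.
\end{equation}
The minimum over $\varepsilon$ of the expression in parentheses lies between $b(\Gamma)$ and $b(\Gamma)+1/15$.

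Suppose that $\sum\psi_i+V/N$ is at least as large at $y\in\Omega$ as at every $y^\varepsilon$.
Since $V(y)\le0$ and $V(y^\varepsilon)\ge-m^{O(1)}$, each $\psi_i(s_i,t_i)$ is within $m^{O(1)}/N$ of its maximum.
This deficit is a Kullback--Leibler divergence.
By Pinsker's inequality, $P(s_i,t_i)$ is within $m^{O(1)}N^{-1/2}$ of $P(c_i-\delta,c_i+\delta)$.
The coefficients of $(z-s)(z-t)$ are affine-linear in $P(s,t)$, and the roots of a monic quadratic are locally $\frac12$-H\"older in its coefficients.
Hence $y$ is within $m^{O(1)}N^{-1/4}$ of some $y^\varepsilon$.
On the $\delta$-neighborhood of $y^\varepsilon$, the function $V$ has Lipschitz constant $m^{O(1)}$.
So, for large $c$, restricting \eqref{eq:profile} to the points $y^\varepsilon$ lowers its supremum by at most $m^{O(1)}N^{-5/4}$.

Put $\kappa=\delta^2/(m^2N)$ and $A=C+\sum_i\max\psi_i+V(y^0)/N$.
For large $c$, the errors other than $\vartheta_\varepsilon$ add up to at most $\kappa/30$.
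The bound now follows from \eqref{eq:profile} and \eqref{eq:ising}.
For $x$ we take $y=y^\varepsilon$, where $\varepsilon$ is an optimal bisection, and $\ell=\ell^0$ as in Lemma~\ref{lem:expansion}.
\end{proof}

It remains to justify the expansion \eqref{eq:profile}.
All sums in the next lemma are over free columns.

\begin{lemma}\label{lem:expansion}
Suppose that all $u_a$ are positive and that $N\ge2U$, where $U=\sum_au_a$.
Put $C=\sum_au_a\log(u_a/N)+(N-U)\log(1-U/N)$.
Then, with an absolute implied constant,
\[
\max_\ell L_u(y,\ell)=C+\Phi(y)-\frac1N\sum_{a<b}u_au_bK_{ab}(y)+O(U^3/N^2).
\]
The same formula holds for the value of $L_u$ at $\ell^0_a=u_a/(N-U)$.
\end{lemma}

\begin{proof}
Write $S=\sum\ell_a$, $Q=\sum_{a<b}\ell_a\ell_bK_{ab}$ and $Z=1+S+Q$.
By \eqref{eq:L},
\[
L_u=\Phi+H(\ell)-N\log\Big(1+\frac Q{1+S}\Big),\qquad H(\ell)=\sum_au_a\log\ell_a-N\log(1+S).
\]
The function $H$ is a multinomial log-likelihood.
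It has compact superlevel sets, and its maximum is $H(\ell^0)=C$.
Hence $L_u(y,\cdot)$ has a maximizer $\ell^*$.
At $\ell^*$, we have $u_aZ/N=\ell_a(1+\sum_{b\ne a}\ell_bK_{ab})$.
Summing over $a$ gives $UZ/N=S+2Q\ge Z-1$, so $Z\le N/(N-U)$.
The same equations then give $u_a/N\le\ell_a^*\le u_a/(N-U)$.
Thus, at both $\ell^0$ and $\ell^*$,
\[
N\log\Big(1+\frac Q{1+S}\Big)=\frac1N\sum_{a<b}u_au_bK_{ab}+O(U^3/N^2).
\]
The lemma follows from $H(\ell^*)\le H(\ell^0)$ and $L_u(y,\ell^*)\ge L_u(y,\ell^0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given $\Gamma$, take $u,\kappa,A,x$ from Proposition~\ref{prop:reduction}.
On $\Gr(d,2m+d)$, consider the positive integer data $v=\Lambda\tilde u+\mathbf 1$.
Here $\mathbf 1$ is the all-ones vector and $\Lambda$ is a multiple of the common denominator of $u$.
By Lemma~\ref{lem:lift}, we have $L_v\le\Lambda\sup L_u$, and there is an integer $R$ of bit size $m^{O(1)}$ with $L_{\tilde u}(x^R)\ge L_u(x)-\kappa/10$.
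The point $x^R$ has bit size $m^{O(1)}$, so $L_{\mathbf 1}(x^R)\ge-m^{O(1)}$.
Therefore
\[
\big|\max L_v-\Lambda A+\Lambda\kappa\,b(\Gamma)\big|\le\Lambda\kappa/5+m^{O(1)},
\]
where the last term does not depend on $\Lambda$.
We have $|v|=\Lambda|u|+\binom{2m+d}d$.
So we can choose $\Lambda$ to be bounded by a power of $m$, depending only on $d$ and $\epsilon$, such that $m^{O(1)}+|v|^{1-\epsilon}\le\Lambda\kappa/5$.
Then $v$ has polynomial length in unary.
An approximation of $\max L_v$ with error $|v|^{1-\epsilon}$, together with an approximation of $A$ with error $\kappa/100$, determines the integer $b(\Gamma)$ by rounding.
\end{proof}

\section{Positive Critical Points for Random Data}\label{sec:random}
We return to $d=2$ and view $u$ as a symmetric $n\times n$ matrix with zero diagonal.
We call $u$ \emph{$\delta$-uniform} if the matrix $(u_{ij}-1)$ has operator norm at most $\delta n$ and
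$|\sum_{j\le k}(u_{ij}-1)|\le\delta n$ for all $i,k\in[n]$.
The first condition forces $n\ge1/\delta$.

\begin{proposition}\label{prop:uniform}
There is $\delta>0$ such that, for positive $\delta$-uniform data $u$, every critical point of $L_u$ on $\Gr(2,n)_{>0}$ is a nondegenerate local maximum.
\end{proposition}

We will attach a polygon to each critical point and show that it is close to an ellipse.
Let $\TT=\RR/\pi\mathbb Z$, and write $\av f$ for the mean of a function $f$ on $\TT$.
A centrally symmetric convex body in $\RR^2$ has a support function $h:\TT\to\RR_{>0}$; see \cite{Sch} for background.
The distribution $\mu_h=h(h''+h)/\pi$ is a positive measure on $\TT$, whose mass is the area of the body divided by $\pi$.
Where $h'$ jumps, we give it the mean of its one-sided values.

Let $h_{\min}$ and $h_{\max}$ be the extreme values of $h$.
We call $h$ \emph{round} if no linear image of the body has a smaller ratio $h_{\max}/h_{\min}$.
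Every body has a round image under $\mathrm{SL}_2(\RR)$.
If $h$ is round, then
\begin{equation}\label{eq:john}
h^2+h'^2\le h_{\max}^2\le2h_{\min}^2 .
\end{equation}
Indeed, $h^2+h'^2$ is the squared norm of a boundary point, and the second inequality is John's theorem \cite{John}.

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Suppose that there is a sequence of counterexamples with $\delta\to0$, and hence $n\to\infty$.
Represent each offending critical point by columns $r_i(\cos\theta_i,\sin\theta_i)^\top$, where $r_i>0$ and $\theta_1<\cdots<\theta_n<\theta_1+\pi$.
Write $\theta_{ij}=\theta_i-\theta_j$ and $S(\theta)=\frac\pi2|\sin\theta|$, and put
\[
x_{ij}=r_ir_jS(\theta_{ij}),\qquad F(r,\theta)=\sum_{i<j}(u_{ij}\log x_{ij}-x_{ij})=L_u+|u|\log x_+-x_+ .
\]
After scaling so that $x_+=|u|$, our point is critical for $F$.
The function $F$ factors through the cone over $\Gr(2,n)_{>0}$, which has dimension $2n-3$.
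So we reach a contradiction if the Hessian of $F$ is negative definite on a subspace of $\RR^{2n}$ of codimension at most three.

\smallskip\noindent\emph{Step 1: the critical equations.}
The function $h(\theta)=\frac1n\sum_jr_jS(\theta-\theta_j)$ is the support function of a polygon, and $h''+h$ has mass $\pi r_j/n$ at $\theta_j$.
Acting on the columns by $\mathrm{SL}_2(\RR)$ transforms this polygon linearly.
We may thus assume that $h$ is round and $\theta_1=0$.
The critical equations of $F$ are
\begin{equation}\label{eq:crit}
r_ih(\theta_i)=\frac1n\sum_ju_{ij}=1+O(\delta),\qquad
r_ih'(\theta_i)=\frac1n\sum_{j\ne i}u_{ij}\cot\theta_{ij}.
\end{equation}
The first equation says that $\mu_h$ has mass $(1+O(\delta))/n$ at each $\theta_i$.
The function $h^2+h'^2$ is piecewise constant, with jump $2\pi r_ih'(\theta_i)/n$ at $\theta_i$.
So the second equation gives, for every smooth $\beta$ on $\TT$,
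\begin{equation}\label{eq:weak}
\frac1{n^2}\sum_{i\ne j}u_{ij}\big(\beta(\theta_i)-\beta(\theta_j)\big)\cot\theta_{ij}=-\av{\beta'(h^2+h'^2)}.
\end{equation}

\smallskip\noindent\emph{Step 2: the limit.}
The areas of the polygons tend to $\pi$.
By \eqref{eq:john}, a subsequence of the functions $h$ converges uniformly to a round support function $h_\infty$ of area $\pi$.
By convexity, $h'\to h_\infty'$ boundedly almost everywhere.
Both $\mu_h$ and the empirical measure of the $\theta_i$ converge weakly to $\mu_{h_\infty}$.
Since the $\theta_j$ are increasing, summation by parts shows that, for every smooth function $K$ on $\TT^2$,
\begin{equation}\label{eq:rows}
\max_i\Big|\frac1n\sum_j(u_{ij}-1)K(\theta_i,\theta_j)\Big|=O(\delta).
\end{equation}
The kernel $(\beta(\theta)-\beta(\phi))\cot(\theta-\phi)$ extends smoothly to $\TT^2$.
So we may pass to the limit in \eqref{eq:weak}, and Lemma~\ref{lem:ellipse} below gives $h_\infty=1$.
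By \eqref{eq:john} and \eqref{eq:crit}, it follows that $h'\to0$ and $r_i\to1$ uniformly.
Since the limit measure is uniform, we also have $\max_i|\theta_i-\pi i/n|\to0$.

\smallskip\noindent\emph{Step 3: the Hessian.}
The second derivative of $F$ along the curve $(r_ie^{ta_i},\theta_i+tb_i)$ is
\begin{align*}
\mathcal H(a,b)=-\sum_{i<j}\Big[u_{ij}\frac{(b_i-b_j)^2}{\sin^2\theta_{ij}}
&+r_ir_jS(\theta_{ij})\big((a_i+a_j)^2-(b_i-b_j)^2\big)\\
&+2r_ir_jS'(\theta_{ij})(a_i+a_j)(b_i-b_j)\Big].
\end{align*}
We bound it from above by replacing $1/\sin^2\theta$ with the smaller function $k(\theta)=1+\cos^2\theta$.
Regard $a$ and $b$ as step functions on $n$ equal arcs of $\TT$, and let $*$ be convolution for the uniform probability measure.
Expanding the squares gives
\begin{equation}\label{eq:hess}
\frac{\mathcal H(a,b)}{n^2}\le-\av{a^2}-\av{a\,(S*a)}-\tfrac12\av{b^2}+\av{b\,((k-S)*b)}-2\av{b\,(S'*a)}+o(1)\av{a^2+b^2},
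\end{equation}
uniformly in $a$ and $b$.
To see this, consider first the terms $a_i^2$, $b_i^2$ and $a_ib_i$.
Their coefficients involve the row means of $u_{ij}k(\theta_{ij})$, $r_ir_jS(\theta_{ij})$ and $r_ir_jS'(\theta_{ij})$.
By \eqref{eq:crit}, \eqref{eq:rows} and Step 2, these tend uniformly to $3/2$, $1$ and $0$.
In the remaining terms we may replace $u_{ij}$ by $1$.
Indeed, $k(\theta-\phi)$ is a sum of three products of a bounded function of $\theta$ and one of $\phi$, so the matrix $((u_{ij}-1)k(\theta_{ij}))$ has norm $O(\delta n)$.
The resulting step kernels converge boundedly almost everywhere to the kernels of convolution with $k$, $S$ and $S'$.
Hence they converge in Hilbert--Schmidt norm, which proves \eqref{eq:hess}.

Now impose the three conditions that $b$ is orthogonal to $1$, $\cos2\theta$ and $\sin2\theta$.
Then $k*b=0$.
The Fourier coefficient of $S$ at frequency $2j$ is $-1/(4j^2-1)$, and only $|j|\ge2$ occurs in $b$.
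Therefore
\[
-\av{a\,(S*a)}\le\tfrac13\av{a^2},\qquad -\av{b\,(S*b)}\le\tfrac1{15}\av{b^2},\qquad 2|\av{b\,(S'*a)}|\le\tfrac4{15}\av{a^2+b^2}.
\]
So the right side of \eqref{eq:hess} is at most $(-\frac16+o(1))\av{a^2+b^2}$.
This is the desired contradiction.
\end{proof}

Step 2 relied on the following characterization of ellipses.
It is a planar, logarithmic relative of the fixed point theorems in \cite{LX,MSY}, but the proof does not use them.
The device of squaring a Cauchy transform is familiar from matrix models \cite{BIPZ}.

\begin{lemma}\label{lem:ellipse}
Let $h$ be a round support function of area $\pi$, and let $\mu=\mu_h$.
Suppose that
\[
\iint\big(\beta(\theta)-\beta(\phi)\big)\cot(\theta-\phi)\,d\mu(\theta)\,d\mu(\phi)=-\av{\beta'(h^2+h'^2)}
\]
for all smooth functions $\beta$ on $\TT$.
Then $h=1$.
\end{lemma}

\begin{proof}
Put $g=h'/h$ and $y=h^2/h_{\min}^2$.
By \eqref{eq:john}, we have $|g|\le1$ and $1\le y\le2$.
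The derivative of $h^2+h'^2$ is the measure $2\pi g\mu$, so the right side of the hypothesis equals $2\int\beta g\,d\mu$.
For $\operatorname{Im}z>0$ and $w=e^{2\mathrm iz}$, take
\[
\beta(\theta)=\cot(\theta-z)=\mathrm i\,\frac{e^{2\mathrm i\theta}+w}{e^{2\mathrm i\theta}-w},\qquad G(w)=\int\beta\,d\mu .
\]
Then $G$ is holomorphic in the unit disc, $G(0)=\mathrm i$, and $\operatorname{Im}G$ is the Poisson integral of $\mu$.
The addition formula gives $(\beta(\theta)-\beta(\phi))\cot(\theta-\phi)=-1-\beta(\theta)\beta(\phi)$.
Hence $-1-G^2=2\int\beta g\,d\mu$.
Taking imaginary parts, we see that $-\operatorname{Re}G\cdot\operatorname{Im}G$ is the Poisson integral of $g\mu$.
Thus $|\operatorname{Re}G|\le1$.

By the theorem of M.~Riesz on conjugate functions \cite[Chapter 4]{Du}, $G$ lies in the Hardy space $H^3$.
So $d\mu=\rho\,d\theta/\pi$, where $\rho\in L^3$ is the boundary value of $\operatorname{Im}G$, and $\operatorname{Re}G=-g$ almost everywhere on $\{\rho>0\}$.
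The mean value property of $\operatorname{Im}G^3$ now reads
\[
\av{\rho^3}-1=3\av{g^2\rho}.
\]
Since $\av\rho=1$, the left side is $\av{(\rho-1)^2(\rho+2)}\ge2\av{(\rho-1)^2}$.
The function $g$ is absolutely continuous, and $\rho=h^2(1+g'+g^2)$.
Integration by parts turns the right side into $\av{g^2(3h^2+h'^2)}$.
With \eqref{eq:john}, we conclude that
\begin{equation}\label{eq:rho}
\av{(\rho-1)^2}\le h_{\min}^2\av{(y+1)g^2}.
\end{equation}

Let $f=h^{-2}$.
The polar body has area $\pi\av f$.
By the Blaschke--Santal\'o inequality \cite{Sch}, the product of the two areas is at most $\pi^2$, so $\av f\le1$.
Also $\av{\rho f}=1+\av{g^2}$.
Writing $\operatorname{Var}f=\av{(f-\av f)^2}$, we get
\begin{equation}\label{eq:santalo}
\av{g^2}\le\av{(\rho-1)f}\le\av{(\rho-1)^2}^{1/2}(\operatorname{Var}f)^{1/2}.
\end{equation}

Suppose that $h$ is not constant.
Then $h$ takes the values $h_{\min},h_{\max},h_{\min},h_{\max}$ at four points in cyclic order on $\TT$.
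This is Ader's alternation property \cite{Ader,GK}, and we recall the reason.
Otherwise the maximizers and the minimizers lie in two disjoint arcs, and some quadratic form $Q(\cos\theta,\sin\theta)$ is positive on the first arc and negative on the second.
For small $t>0$, the function $h^2/(1+tQ)$ then has a smaller ratio of extreme values than $h^2$, which contradicts roundness.

Thus $f$ takes every intermediate value at least four times.
This implies
\begin{equation}\label{eq:poincare}
\operatorname{Var}f\le\frac{\av{f'^2}}{16}=\frac{\av{y^{-2}g^2}}{4h_{\min}^4}.
\end{equation}
To prove the inequality, we may approximate $f$ by piecewise linear functions with nonzero slopes and the same alternation.
Let $f_*$ be the increasing rearrangement of such a function on $[0,\pi]$.
Summing over a generic level set, we have $1/f_*'=\sum1/|f'|$, and so $\sum|f'|\ge16f_*'$ by the Cauchy--Schwarz inequality.
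Integration over the levels gives $\av{f'^2}\ge16\av{f_*'^2}$.
The cosine series of $f_*$ gives $\av{f_*'^2}\ge\operatorname{Var}f_*=\operatorname{Var}f$.

We now combine \eqref{eq:rho}, \eqref{eq:santalo} and \eqref{eq:poincare}:
\[
\av{g^2}^2\le\frac1{2h_{\min}^2}\,\av{\tfrac{y+1}2\,g^2}\,\av{y^{-2}g^2}\le\frac{\av{g^2}^2}{2h_{\min}^2}.
\]
The last step is the arithmetic-geometric mean inequality, together with $\frac{y+1}2+y^{-2}\le2$ on $[1,2]$.
Our body has area $\pi$ and is properly contained in the disc of radius $h_{\max}$.
So $2h_{\min}^2\ge h_{\max}^2>1$, which forces $g=0$, a contradiction.
Hence $h$ is constant, and the area gives $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Scaling $u$ does not move the critical points.
So we may take the $u_{ij}$, for $i<j$, to be independent exponential variables of mean one.
Fix $\delta$ as in Proposition~\ref{prop:uniform}.
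The trace of the fourth power of the matrix $(u_{ij}-1)$ has expectation $O(n^3)$.
By Markov's inequality, the norm of this matrix exceeds $\delta n$ with probability $O(1/n)$.
By Chernoff's bound, each of the $n^2$ partial row sums exceeds $\delta n$ in absolute value with exponentially small probability.
Hence, with probability $1-O(1/n)$, every positive critical point is a nondegenerate local maximum.

We conclude with a classical argument; compare \cite{MSS}.
Since the superlevel sets of $L_u$ are compact, every trajectory of its ascending gradient flow converges to one of these maxima.
Their basins of attraction are disjoint open sets that cover the connected manifold $\Gr(2,n)_{>0}$.
So there is exactly one.
\end{proof}

For most data, the gradient flow therefore reaches the maximum likelihood estimate from every starting point.
Our compactness argument gives no explicit value of $\delta$, and we do not know whether Theorem~\ref{thm:random} holds for $d\ge3$.

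\begin{small}
\begin{thebibliography}{99}
\setlength{\itemsep}{-0.6mm}
\bibitem{Ader} O.B.~Ader: {\em An affine invariant of convex regions}, Duke Mathematical Journal {\bf 4} (1938) 291--299.
\bibitem{ABFKST} D.~Agostini, T.~Brysiewicz, C.~Fevola, L.~K\"uhne, B.~Sturmfels and S.~Telen: {\em Likelihood degenerations}, Advances in Mathematics {\bf 414} (2023) 108863.
\bibitem{BIPZ} E.~Br\'ezin, C.~Itzykson, G.~Parisi and J.-B.~Zuber: {\em Planar diagrams}, Communications in Mathematical Physics {\bf 59} (1978) 35--51.
\bibitem{CUZ} F.~Cachazo, B.~Umbert and Y.~Zhang: {\em Singular solutions in soft limits}, {\tt arXiv:1911.02594}.
\bibitem{DFRS} K.~Devriendt, H.~Friedman, B.~Reinke and B.~Sturmfels: {\em The two lives of the Grassmannian}, Acta Universitatis Sapientiae, Mathematica {\bf 17} (2025) 8.
\bibitem{Du} P.L.~Duren: {\em Theory of $H^p$ Spaces}, Academic Press, New York, 1970.
\bibitem{F25} H.~Friedman: {\em Likelihood geometry of the squared Grassmannian}, Proceedings of the American Mathematical Society {\bf 153} (2025) 4463--4474.
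\bibitem{F26} H.~Friedman: {\em Maximum likelihood estimation on the Grassmannian of lines}, {\tt arXiv:2607.19593}.
\bibitem{GJS} M.R.~Garey, D.S.~Johnson and L.~Stockmeyer: {\em Some simplified NP-complete graph problems}, Theoretical Computer Science {\bf 1} (1976) 237--267.
\bibitem{GJWX} E.~Grigorescu, B.~Juba, K.~Wimmer and N.~Xie: {\em Hardness of maximum likelihood learning of DPPs}, {\tt arXiv:2205.12377}.
\bibitem{GK} F.~Grundbacher and T.~Kobos: {\em On certain extremal Banach--Mazur distances and Ader's characterization of distance ellipsoids}, {\tt arXiv:2407.08829}.
\bibitem{HKS} S.~Ho\c{s}ten, A.~Khetan and B.~Sturmfels: {\em Solving the likelihood equations}, Foundations of Computational Mathematics {\bf 5} (2005) 389--407.
\bibitem{John} F.~John: {\em Extremum problems with inequalities as subsidiary conditions}, in {\em Studies and Essays Presented to R.~Courant}, 187--204, Interscience, New York (1948).
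\bibitem{LX} Y.~Lin and S.~Xing: {\em Fixed point rigidity of the operator $\Gamma_p\Pi_p^*$ and the LYZ conjecture}, {\tt arXiv:2605.25666}.
\bibitem{MSS} T.~M\"akel\"ainen, K.~Schmidt and G.P.H.~Styan: {\em On the existence and uniqueness of the maximum likelihood estimate of a vector-valued parameter in fixed-size samples}, Annals of Statistics {\bf 9} (1981) 758--767.
\bibitem{MSY} E.~Milman, S.~Shabelman and A.~Yehudayoff: {\em Fixed and periodic points of the intersection body operator}, {\tt arXiv:2408.08171}.
\bibitem{Sch} R.~Schneider: {\em Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.
\bibitem{ST} B.~Sturmfels and S.~Telen: {\em Likelihood equations and scattering amplitudes}, Algebraic Statistics {\bf 12} (2021) 167--186.
\bibitem{Sz} G.~Szeg\H{o}: {\em Orthogonal Polynomials}, fourth edition, American Mathematical Society, Providence, RI, 1975.
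\end{thebibliography}
\end{small}
\end{document}
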